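\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Lang{\mathcal{L}}
\newcommand\Alg{\mathfrak{A}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\first[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title{The Old Derived Model in PFA, Without Fine Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Levinson and Trang showed that under the Proper Forcing Axiom, $\Theta$ of the old derived model at a limit of Woodin cardinals $\kappa$ is less than $\kappa^+$. We give a short proof which uses neither fine structure nor square sequences. They also obtained the conclusion from the failure of $\square_\kappa$ alone. We give a self-contained proof of this too, again without fine structure.
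\end{abstract}

\section{Introduction}

This paper gives an elementary proof of a theorem of Levinson and Trang on the size of derived models under the Proper Forcing Axiom (PFA).

Let $\kappa$ be a limit of Woodin cardinals and let $G$ be $Col(\omega,<\kappa)$-generic. Woodin associated to $G$ two models of determinacy with the same set of reals $\R^*$. The ``old'' derived model is $olD(V,\kappa) = L(Hom^*,\R^*)$, and the ``new'' derived model contains it. As $\kappa$ maps onto $\R^*$ in $V[G]$, the $\Theta$ of either model is at most $\kappa^+$, and equality is consistent. Wilson showed that PFA implies $\Theta_0<\kappa^+$ when $\kappa$ has countable cofinality, and conjectured the same for every cofinality (see \cite{LT}). The main theorem of \cite{LT} confirms this for the old derived model, with $\Theta$ in place of $\Theta_0$:

\begin{theorem}[Levinson, Trang]
\label{pfa thm}
    (PFA) $\Theta^{olD(V,\kappa)} < \kappa^+$ for every limit of Woodin cardinals $\kappa$.
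\end{theorem}

They deduce it from Todor\v{c}evi\'c's theorem that PFA refutes $\square_\kappa$ \cite{Tod} and the following sharper statement.\footnote{These are Theorems 1.3 and 3.1 of \cite{LT}.}

\begin{theorem}[Levinson, Trang]
\label{square thm}
    $\Theta^{olD(V,\kappa)} < \kappa^+$ for every limit of Woodin cardinals $\kappa$ at which $\square_\kappa$ fails.
\end{theorem}

The proof in \cite{LT} constructs over $H_\kappa$ and a name for $Hom^*$. It adapts to this hierarchy a fine-structural construction of an almost coherent sequence, bounds the order types by the method of Schimmerling and Zeman \cite{SZ}, and converts the result into a $\square_\kappa$-sequence. The sequel \cite{LTW} avoids fine structure by using covering matrices, but from PFA that method yields only cases where $cof(\kappa) = \omega$.

We start from a simplified form of Claim 3.2 of \cite{LT}: there is $A\subseteq\kappa$ such that $\Theta^{olD(V,\kappa)}\leq(\kappa^+)^{L[A]}$. It remains to see that $(\kappa^+)^{L[A]}<\kappa^+$. This inequality is known, by combining Jensen's fine-structural construction of $\square_\kappa$ \cite{Jen} with \cite{Tod}, but we use neither result. Our point is that the large cardinals below $\kappa$ make the fine structure unnecessary. They provide sharps for all pieces of $A$ of size $\omega_1$, and one application of PFA to the tree of sharps of countable pieces finishes the proof of Theorem \ref{pfa thm}. This is done in Section \ref{pfa section}. Collapsing and then specializing a tree is the method of Baumgartner and Todor\v{c}evi\'c \cite{Tod}. The closest uses of it we know are the construction of guessing models by Viale and Weiss \cite{VW}, and Trang's extension of mouse operators by means of such models \cite{Tr}.

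Theorem \ref{square thm} does call for a square sequence. In Section \ref{square section} we build one directly from the definition of $L[A]$. The method is that of Silver machines (see \cite{BL} and Chapter IX of \cite{Dev}) and of the hyperfine structure of Friedman and Koepke \cite{FK}, cut down to what $\square_\kappa$ requires. The order types are bounded by the same idea as in \cite{SZ}. A reader who wants only Theorem \ref{pfa thm} can skip that section. We do not reprove the results of \cite{LT} on the new derived model, which have additional hypotheses such as mouse capturing.

\section{Background}
\subsection{The Derived Model}

\begin{definition}
    Let $\kappa$ be a limit of Woodin cardinals and let $G$ be $Col(\omega,<\kappa)$-generic over $V$.
    \begin{enumerate}
        \item $\R^* = \bigcup_{\gamma<\kappa}\R^{V[G\res\gamma]}$, where $\R = \omega^\omega$.
        \item Two trees $T,U$ on $\omega\times On$ are \emph{$<\kappa$-absolutely complementing} if their projections $p[T]$ and $p[U]$ are complementary in every generic extension by a poset of size less than $\kappa$.
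        \item $Hom^*$ consists of the sets $p[T]\cap\R^*$ such that, for some $\gamma<\kappa$, $T$ belongs to such a pair in $V[G\res\gamma]$.
        \item $olD(V,\kappa) = L(Hom^*,\R^*)$. Its $\Theta$ is the supremum of the ordinals onto which it maps $\R^*$.
    \end{enumerate}
\end{definition}

We use only two consequences of the hypothesis on $\kappa$: it is a strong limit cardinal, and there is a measurable cardinal. Without a superscript, $\kappa^+$ means $(\kappa^+)^V$.

\subsection{Sharps}

Fix an infinite ordinal $\kappa$ and $A\subseteq\kappa$. For $X\subseteq\kappa$, let $\Lang_X$ be the language of set theory with constants $\dot A$, $\dot\kappa$, $\dot\xi$ for $\xi\in X$, and $c_n$ for $n<\omega$. Skolem terms are formed using the canonical wellorder of $L[\dot A]$.

\begin{definition}
\label{sharp def}
    A \emph{sharp for $X$} is a complete consistent $\Lang_X$-theory $S$ with the following properties.
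    \begin{enumerate}
        \item $S$ contains $ZFC + V = L[\dot A]$. It says that $\dot\kappa$ is an ordinal, that $\dot A\subseteq\dot\kappa$, that the $\dot\xi$ are elements of $\dot\kappa$ ordered as in $X$, and that $\dot\xi\in\dot A$ exactly for $\xi\in A\cap X$.
        \item $S$ says that $c_0<c_1<\cdots$ are ordinals above $\dot\kappa$, indiscernible over the other constants. It contains Silver's unboundedness and remarkability schemes.\footnote{For each ordinal-valued Skolem term $\tau$, which may mention the other constants, these say that $\tau(c_0,\dots,c_{n-1})<c_n$, and that if $\tau(c_0,\dots,c_{m+n})<c_m$ then $\tau(c_0,\dots,c_{m+n}) = \tau(c_0,\dots,c_{m-1},c_{m+n+1},\dots,c_{m+2n+1})$.}
        \item If $\tau$ is a closed Skolem term and ``$\tau\in\dot\kappa$'' is in $S$, then ``$\tau = \dot\xi$'' is in $S$ for some $\xi\in X$. We call $\xi$ the \emph{value} of $\tau$.
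        \item For every countable limit ordinal $\alpha$, the Ehrenfeucht--Mostowski model of $S$ with $\alpha$ indiscernibles is wellfounded.
    \end{enumerate}
\end{definition}

Up to renaming constants, this is the usual definition of $\bar A^\#$, where $\bar A$ is the image of $A\cap X$ under the transitive collapse of $X$. We need the following basic facts.\footnote{See Section 9 of \cite{Kan} or Chapter 18 of \cite{Jech}, relativized to a set of ordinals. For (c), the indiscernibles and the ordinals $\leq\kappa$ generate $L[A]$. The ordinal $(\kappa^+)^{L[A]}$ is definable from $\kappa$ and $A$, so it lies below all the indiscernibles. By remarkability, the first $\omega$ of them suffice to define any smaller ordinal.}

\begin{theorem}[Silver]
\label{silver}
    \leavevmode
    \begin{enumerate}[(a)]
        \item There is at most one sharp for $X$.
        \item If there is a measurable cardinal above $|X|$, then there is a sharp for $X$.
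        \item If there is a sharp for $\kappa$, then there are ordinals $i_0<i_1<\cdots$ such that every ordinal below $(\kappa^+)^{L[A]}$ equals $\tau^{L[A]}(\vec\xi,i_0,\dots,i_n)$ for some Skolem term $\tau$ in the language $\{\in,\dot A\}$ and some ordinals $\vec\xi\leq\kappa$.
    \end{enumerate}
\end{theorem}

\begin{remark}
\label{countable cofinality}
    If there is a sharp for $\kappa$, then $(\kappa^+)^{L[A]}$ has countable cofinality. Indeed, there are countably many terms $\tau$ in (c). The ordinals obtained from any one of them form a set of size at most $|\kappa|$ in $L[A]$, hence a bounded subset of $(\kappa^+)^{L[A]}$.
\end{remark}

\begin{lemma}
\label{sharp lemma}
    \leavevmode
    \begin{enumerate}[(a)]
        \item Suppose $S$ is a sharp for $X$, and $Y\subseteq X$ contains the value of every closed Skolem term of $\Lang_Y$ which has one. Then $S\cap\Lang_Y$ is a sharp for $Y$.
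        \item If $S_\alpha$ is a sharp for $X_\alpha$ for each $\alpha<\omega_1$, and the $S_\alpha$ increase under inclusion, then $\bigcup_\alpha S_\alpha$ is a sharp for $\bigcup_\alpha X_\alpha$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Clauses 1 and 2 of Definition \ref{sharp def} only list sentences which the theory must contain, so they pass to restrictions and to increasing unions. Clause 3 is assumed in (a) and immediate in (b). Consider clause 4. In (a), the models of $S\cap\Lang_Y$ embed into those of $S$. In (b), an infinite descending sequence in a model of the union mentions only countably many constants, so it is a descending sequence in a model of some $S_\alpha$.
\end{proof}

\subsection{Special Trees}

\begin{theorem}[Baumgartner, Malitz, Reinhardt \cite{BMR}]
\label{bmr}
    Suppose a tree has no uncountable chain. Then the poset of finite partial functions from the tree to $\omega$ which are injective on chains is ccc.
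\end{theorem}

A generic for this poset gives a total function which is injective on chains.

\subsection{Square Sequences}

\begin{definition}
    $\square_\kappa$ asserts that there are clubs $C_\nu\subseteq\nu$, for limit $\nu<\kappa^+$, such that $ot(C_\nu)\leq\kappa$ and $C_\beta = C_\nu\cap\beta$ for every limit point $\beta<\nu$ of $C_\nu$.
\end{definition}

\begin{remark}
    The definition in \cite{LT} asks that $|C_\nu|<\kappa$ whenever $cof(\nu)<\kappa$. This is automatic for regular $\kappa$. For singular $\kappa$, it is arranged by a standard modification. Fix a club $E\subseteq\kappa$ of order type $cof(\kappa)$ with $0\in E$, and let $\rho = ot(C_\nu)$. If $E\cap\rho$ is unbounded in $\rho$, keep the points of $C_\nu$ whose index is in $E$. Otherwise keep those whose index exceeds $\max(E\cap\rho)$.
\end{remark}

\section{Result under PFA}
\label{pfa section}

\begin{lemma}
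\label{reduction}
    Suppose $\kappa$ is a limit of Woodin cardinals. Then there is $A\subseteq\kappa$ in $V$ such that $\Theta^{olD(V,\kappa)}\leq(\kappa^+)^{L[A]}$.
\end{lemma}
\begin{proof}
    Suppose $(T,U)$ and $(T',U')$ are $<\kappa$-absolutely complementing in $V[G\res\gamma]$, and $p[T] = p[T']$ there. Then $p[T]\cap p[U'] = \emptyset$ in $V[G\res\gamma]$, and so also in $V[G]$ by absoluteness of wellfoundedness. Hence $p[T]\cap\R^*\subseteq p[T']$, and symmetrically. So each member of $Hom^*$ is determined by some $\gamma<\kappa$ and a set of reals of $V[G\res\gamma]$.

    Since $\kappa$ is a strong limit, each $V[G\res\gamma]$ has fewer than $\kappa$ sets of reals. Thus in $V[G]$ we can write $\R^* = \{x_\xi:\xi<\kappa\}$ and $Hom^* = \{B_\zeta:\zeta<\kappa\}$. Code the relations ``$x_\xi(m) = n$'' and ``$x_\xi\in B_\zeta$'' by one set $B\subseteq\kappa$, and let $\dot B$ be a name for it. In $V$, let $A\subseteq\kappa$ code
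    \[
        \{(\xi,q)\in\kappa\times Col(\omega,<\kappa) : q\Vdash\check\xi\in\dot B\}
    \]
    by a constructible bijection. Then $B\in L[A][G]$. So $L[A][G]$ contains $olD(V,\kappa)$, as well as a surjection of $\kappa$ onto $\R^*$. The forcing has size $\kappa$ in $L[A]$, so $(\kappa^+)^{L[A]}$ remains a cardinal in $L[A][G]$. Therefore $olD(V,\kappa)$ maps $\R^*$ only onto ordinals below $(\kappa^+)^{L[A]}$.
\end{proof}

\begin{lemma}
\label{pfa lemma}
    (PFA) Suppose there is a measurable cardinal. Then $(\kappa^+)^{L[A]}<\kappa^+$ for every uncountable cardinal $\kappa$ and every $A\subseteq\kappa$.
\end{lemma}
\begin{proof}
    Suppose $(\kappa^+)^{L[A]} = \kappa^+$. By Theorem \ref{silver}, each $X\subseteq\kappa$ of size at most $\omega_1$ has a unique sharp $S(X)$.

    Let $\P = Col(\omega_1,\kappa)$ and let $f:\omega_1\to\kappa$ be the generic surjection. As $\P$ is countably closed, each $f[\alpha]$ with $\alpha<\omega_1$ is in $V$, and $S(f[\alpha])$ remains a sharp in $V[f]$. For $\alpha,\beta<\omega_1$, set
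    \[
        \alpha\prec\beta \iff \alpha<\beta \text{ and } S(f[\alpha])\subseteq S(f[\beta]).
    \]
    If $\alpha<\beta$ both precede $\gamma$, then $S(f[\alpha])$ and $S(f[\beta])$ are the restrictions of $S(f[\gamma])$ to their languages, so $\alpha\prec\beta$. Thus $(\omega_1,\prec)$ is a tree.

    This tree has no uncountable chain in $V[f]$. Otherwise, Lemma \ref{sharp lemma}(b) gives a sharp for $\kappa$ in $V[f]$. By Remark \ref{countable cofinality}, $(\kappa^+)^V$ then has countable cofinality in $V[f]$, whereas $\P$ adds no $\omega$-sequences of ordinals.

    Let $\dot\Q$ name the poset of Theorem \ref{bmr} for this tree, and let $\dot d$ name the function from $\omega_1$ to $\omega$ which it adds. Then $\P*\dot\Q$ is proper. For each $\alpha<\omega_1$, the conditions deciding $\dot f\res\alpha$ and $\dot d(\alpha)$ are dense. By PFA, there is a filter meeting all these sets. Its decisions define functions $e:\omega_1\to\kappa$ and $d:\omega_1\to\omega$ in $V$. Any two of the decisions are forced by a single condition, so for $\alpha<\beta<\omega_1$,
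    \begin{equation}
    \label{special}
        S(e[\alpha])\subseteq S(e[\beta]) \implies d(\alpha)\neq d(\beta).
    \end{equation}

    But $X = e[\omega_1]$ has a sharp. Each language $\Lang_{e[\alpha]}$ is countable, so for a club of $\alpha<\omega_1$, the set $e[\alpha]$ contains all the values which $S(X)$ assigns to terms of $\Lang_{e[\alpha]}$. For such $\alpha$, Lemma \ref{sharp lemma}(a) and uniqueness give $S(e[\alpha]) = S(X)\cap\Lang_{e[\alpha]}$. By (\ref{special}), $d$ is injective on this club, a contradiction.
\end{proof}

There are measurable cardinals below any Woodin cardinal, so Lemmas \ref{reduction} and \ref{pfa lemma} prove Theorem \ref{pfa thm}.

\section{Result from the Failure of Square}
\label{square section}

By Lemma \ref{reduction}, Theorem \ref{square thm} follows from the next theorem. We prove it in full.

\begin{theorem}[Jensen]
\label{jensen}
    Suppose $\kappa$ is an uncountable cardinal, $A\subseteq\kappa$, and $(\kappa^+)^{L[A]} = \kappa^+$. Then $\square_\kappa$ holds.
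\end{theorem}

Fix such $\kappa$ and $A$, and write $L_\alpha$ for $(L_\alpha[A],\in,A\cap L_\alpha[A])$. The idea is to reveal a Skolem function for $L[A]$ one value at a time. For each $\nu$, we stop as soon as the hull of $\kappa$ and a finite set covers $\nu$. The hulls at earlier stages then mark off a club in $\nu$.

\begin{definition}
    A \emph{description of level $\alpha$} is a tuple $t = (\alpha,\varphi,t_1,\dots,t_n)$, where $\varphi(x,y_1,\dots,y_n)$ is a formula and the $t_i$ are descriptions of level less than $\alpha$. Its \emph{value} is
    \[
        |t| = \{x\in L_\alpha : L_\alpha\models\varphi(x,|t_1|,\dots,|t_n|)\}.
    \]
    Its \emph{support} is the finite set $\supp(t) = \{\alpha\}\cup\bigcup_i\supp(t_i)$.
\end{definition}

The elements of $L_\alpha$ are exactly the values of the descriptions of level less than $\alpha$. Wellorder the descriptions first by level, then by the number of connectives and quantifiers in $\varphi$, then by a fixed enumeration of the formulas, and then lexicographically by $(t_1,\dots,t_n)$. The words ``successor'' and ``limit'' refer to this order, and $\first\alpha$ denotes the first description of level $\alpha$. An increasing map $\pi$ on ordinals acts on the descriptions supported in its domain, and it preserves their order.

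If $|t|\neq\emptyset$, let $h(t)$ be the least description whose value is an element of $|t|$. It has lower level than $t$. Call a set of ordinals $Y$ \emph{$s$-closed} if $\supp(h(t))\subseteq Y$ whenever $t<s$, $\supp(t)\subseteq Y$, and $h(t)$ is defined.

\begin{lemma}
\label{condensation}
    Let $Y\supseteq\kappa$ be $s$-closed, with increasing enumeration $\pi:\theta\to Y$. Suppose $t$ has level less than $\theta$ and $\pi t<s$. Then $h(t)$ is defined iff $h(\pi t)$ is, and in that case $\pi(h(t)) = h(\pi t)$.
\end{lemma}
\begin{proof}
    Let $t$ have level $\alpha_0$ and formula $\varphi_0$. Consider the pairs $(\alpha,\varphi)$ such that either $\alpha<\alpha_0$, or $\alpha = \alpha_0$ and $\varphi$ has no more connectives and quantifiers than $\varphi_0$. We show by induction on $\alpha$, and then on $\varphi$, that for all descriptions $\vec u$ of level less than $\alpha$,
    \begin{equation}
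    \label{truth}
        L_\alpha\models\varphi(|\vec u|) \iff L_{\pi(\alpha)}\models\varphi(|\pi\vec u|).
    \end{equation}

    Suppose $\varphi$ is atomic, and let $\gamma<\alpha$ be the largest level of its arguments. If $\gamma<\kappa$, then $\pi$ fixes the arguments. Otherwise $A\subseteq L_\gamma$. For each argument $u$, the relation $z\in|u|$ is expressed over $L_\gamma$ using descriptions of level less than $\gamma$: by the formula and parameters of $u$ if $u$ has level $\gamma$, and with $u$ itself as a parameter if not. By extensionality, $y = |u|$ is then expressed as well. So are the statements $|u| = |u'|$, $|u|\in|u'|$ and $|u|\in A$, the last two in the forms $\exists y\,(y = |u|\wedge y\in|u'|)$ and $\exists y\,(y = |u|\wedge y\in A)$. The same translations work for the $\pi$-images over $L_{\pi(\gamma)}$, so the induction hypothesis at $\gamma$ applies.

    Connectives are trivial. Suppose $\varphi$ is $\exists x\,\chi$. A witness on the left of (\ref{truth}) gives one on the right, by induction. Conversely, suppose the right side holds, and let $w = (\alpha,\chi,\vec u)$. Then $\pi w<\pi t<s$, so $h(\pi w)$ is supported in $Y$. It is thus $\pi v$ for some $v$ of level less than $\alpha$, and $|v|$ is a witness on the left, by induction.

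    By (\ref{truth}) for $(\alpha_0,\varphi_0)$, we have $|v|\in|t|$ iff $|\pi v|\in|\pi t|$, for all $v$ of level less than $\alpha_0$. The lemma follows, since $\pi$ preserves order and $h(\pi t)$, if defined, is in the range of $\pi$.
\end{proof}

Fix surjections $g_\gamma:\kappa\to\gamma$ for $0<\gamma<\kappa^+$.

\begin{definition}
    For $\kappa\leq\nu<\kappa^+$ and a description $s$, let $\Alg^\nu_s$ be the partial algebra on the ordinals with the following operations.
    \begin{enumerate}
        \item A constant for each $\xi<\kappa$.
        \item The map $(\gamma,\xi)\mapsto g_\gamma(\xi)$, defined for $0<\gamma<\nu$ and $\xi<\kappa$.
        \item An $n$-ary operation for each $k<\omega$ and each description $\tau$ with support $\{0,\dots,n-1\}$. Given $\alpha_0<\dots<\alpha_{n-1}$, let $t$ result from $\tau$ by replacing each $i$ with $\alpha_i$. The operation returns the $k$th element of $\supp(h(t))$ if $t<s$ and this element exists. Otherwise it is undefined.
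    \end{enumerate}
    The signature does not depend on $\nu$ or $s$. Enumerate its terms, in variables $z_0,z_1,\dots$, in order type $\kappa$. For a finite set of ordinals $p$, let $F^\nu_{s,p}(\xi)$ be the value in $\Alg^\nu_s$, if any, of the $\xi$th term when $z_i$ is assigned the $i$th element of $p$. Let $H^\nu_s(p)$ be the range of the partial function $F^\nu_{s,p}$.
\end{definition}

So $H^\nu_s(p)$ is the least $s$-closed set which includes $\kappa\cup p$ and meets $\nu$ in an ordinal. The following properties are immediate.
\begin{enumerate}[(H1)]
    \item $F^\nu_{s,p}$ increases with $s$. For limit $s$, it is the union of the $F^\nu_{t,p}$ for $t<s$.
    \item If $s$ is the successor of $t$, then $H^\nu_s(p)\subseteq H^\nu_t(p\cup\supp(h(t)))$. Here $\supp(h(t)) = \emptyset$ if $h(t)$ is undefined.
    \item If $\delta\geq\kappa$ and $p\subseteq\delta$, then $H^\nu_s(p)\subseteq H^\nu_{\first\delta}(p)\subseteq\delta$.
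\end{enumerate}

\begin{remark}
\label{collapse}
    Let $Y = H^\nu_t(p)$, let $\beta = Y\cap\nu$, and let $\pi:\theta\to Y$ be the increasing enumeration. Then $\pi$ is the identity on $\beta$, and it maps $\theta\setminus\beta$ to ordinals $\geq\nu$. For $v\leq t$, the descriptions $u$ of level less than $\theta$ with $\pi u<v$ form an initial segment of all descriptions. Let $\bar v$ be the first description outside it. Then $\bar v\leq v$ and $\bar v\leq\first\theta$. The map $v\mapsto\bar v$ is weakly increasing, and each $u<\bar t$ equals $\bar v$ for $v = \pi u<t$.

    By Lemma \ref{condensation}, $\pi$ is an isomorphism from $\Alg^\beta_{\bar v}\res\theta$ to $\Alg^\nu_v\res Y$. So for all $v\leq t$ and all finite $q\subseteq\theta$,
    \begin{equation}
    \label{commute}
        \pi\circ F^\beta_{\bar v,q} = F^\nu_{v,\pi[q]}.
    \end{equation}
    In particular $H^\beta_{\bar t}(\bar p) = \theta$, where $\bar p = \pi^{-1}[p]$.
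\end{remark}

Wellorder the finite sets of ordinals by setting $p<q$ iff $\max(p\triangle q)\in q$. Increasing maps preserve this order, and $\bar p\leq p$ in Remark \ref{collapse}.

\begin{lemma}
\label{least pair}
    Let $\nu$ be a limit ordinal with $\kappa<\nu<\kappa^+$. There is a pair $(s,p)$ such that $\nu\subseteq H^\nu_s(p)$. If $(s,p)$ is the lexicographically least such pair and $\alpha = \max p$, then $\alpha\geq\nu$, $s$ is a limit, $\first\alpha<s$, and $H^\nu_s(p) = \alpha+1$.
\end{lemma}
\begin{proof}
    Let $f:\kappa\to\nu$ be a surjection in $L[A]$. Let $w$ be a description of $f$, and take $\delta\geq\kappa$ above the level of $w$. Each ordinal $\xi$ has the description $(\xi,\text{``$x$ is an ordinal''})$, and none of lower level. So for $\xi<\kappa$, the set $\{f(\xi)\}$ has a description $t$ of level $\delta$ supported in $\{\xi,\delta\}\cup\supp(w)$, and $h(t)$ has level $f(\xi)$. Hence $\nu\subseteq H^\nu_{\first{\delta+1}}(\{\delta\}\cup\supp(w))$.

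    Now let $(s,p)$ be least. By (H3), $p\not\subseteq\nu$, so $\alpha\geq\nu$. If $s\leq\first\alpha$, then no description below $s$ mentions $\alpha$, and we could drop $\alpha$ from $p$. So $\first\alpha<s$. By (H2), $s$ is not a successor.

    Apply Remark \ref{collapse} to $H^\nu_s(p)$. It gives $H^\nu_{\bar s}(\bar p) = \theta\supseteq\nu$, with $\bar s\leq s$ and $\bar p\leq p$. By minimality $(\bar s,\bar p) = (s,p)$, so $H^\nu_s(p)$ is an ordinal. Its largest element is $\alpha$, by (H3).
\end{proof}

Write $(s_\nu,p_\nu)$ for the least pair.

\begin{proof}[Proof of Theorem \ref{jensen}]
    For limit $\nu\leq\kappa$, let $C_\nu = \nu$. Now let $\nu$ be a limit ordinal with $\kappa<\nu<\kappa^+$, and put $(s,p) = (s_\nu,p_\nu)$ and $\alpha = \max p$. For $\zeta\leq\kappa$, define
    \begin{align*}
        t^\nu_\zeta &= \text{the least } t\geq\first\alpha \text{ such that } F^\nu_{t,p}\res\zeta = F^\nu_{s,p}\res\zeta,\\
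        \nu_\zeta &= H^\nu_{t^\nu_\zeta}(p)\cap\nu,
    \end{align*}
    and let $C_\nu = \{\nu_\zeta:\zeta<\kappa\text{ and }\nu_\zeta<\nu\}$.

    By (H1), both sequences are weakly increasing and continuous in $\zeta$. By minimality of $s$, we have $\nu_\zeta<\nu$ iff $t^\nu_\zeta<s$. Now $t^\nu_0 = \first\alpha<s$. Since $s$ is a limit, $t^\nu_\zeta<s$ implies $t^\nu_{\zeta+1}<s$. Also $\nu_0\geq\kappa$ and $\nu_\kappa = \nu$. So $C_\nu$ is a club in $\nu$ of order type at most $\kappa$, and its limit points are above $\kappa$.

    It remains to check coherence. Let $\beta<\nu$ be a limit point of $C_\nu$, let $\zeta$ be least such that $\nu_\zeta = \beta$, and put $t = t^\nu_\zeta$. Then $\zeta$ and $t$ are limits, $\first\alpha<t$, and
    \begin{equation}
    \label{below t}
        H^\nu_v(p)\cap\nu<\beta \quad\text{for all } v<t.
    \end{equation}
    Apply Remark \ref{collapse} to $H^\nu_t(p)$, and let $\bar\alpha = \pi^{-1}(\alpha)$. Then $\theta = \bar\alpha+1$ and $\overline{\first\alpha} = \first{\bar\alpha}$. By (\ref{commute}) and (\ref{below t}), $\first{\bar\alpha}<\bar t$.

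    \begin{claim}
        $(s_\beta,p_\beta) = (\bar t,\bar p)$.
    \end{claim}
    \begin{proof}
        We have $(s_\beta,p_\beta)\leq(\bar t,\bar p)$, because $H^\beta_{\bar t}(\bar p) = \theta\supseteq\beta$. Lemma \ref{least pair} gives $\first{\max p_\beta}<s_\beta\leq\bar t\leq\first\theta$, so $p_\beta\subseteq\theta$.

        Suppose $s_\beta<\bar t$, say $s_\beta = \bar v$ with $v<t$. By (\ref{commute}), $\beta\subseteq H^\nu_v(\pi[p_\beta])$. As $t$ is a limit, we can increase $v$ below $t$ so that $\pi[p_\beta]\subseteq H^\nu_v(p)$. Then $\beta\subseteq H^\nu_v(p)$, contrary to (\ref{below t}). So $s_\beta = \bar t$, and hence $p_\beta\leq\bar p$.

        If $p_\beta\subseteq\bar\alpha$, then $\beta\subseteq H^\beta_{\first{\bar\alpha}}(p_\beta)$ by (H3), which is impossible as $\first{\bar\alpha}<s_\beta$. So $\max p_\beta = \bar\alpha$, and Lemma \ref{least pair} gives $H^\beta_{\bar t}(p_\beta) = \theta\supseteq\bar p$. By (\ref{commute}), $p\subseteq H^\nu_t(\pi[p_\beta])$, and therefore $\nu\subseteq H^\nu_s(\pi[p_\beta])$. By minimality, $p\leq\pi[p_\beta]$. That is, $\bar p\leq p_\beta$.
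    \end{proof}

    Let $\xi\leq\zeta$. Then $F^\nu_{s,p}\res\xi = F^\nu_{t,p}\res\xi$. So for $\first\alpha\leq v\leq t$, (\ref{commute}) gives
    \[
        F^\beta_{\bar v,\bar p}\res\xi = F^\beta_{\bar t,\bar p}\res\xi \iff F^\nu_{v,p}\res\xi = F^\nu_{t,p}\res\xi \iff v\geq t^\nu_\xi.
    \]
    The map $v\mapsto\bar v$ is weakly increasing and takes the interval from $\first\alpha$ to $t$ onto the interval from $\first{\bar\alpha}$ to $\bar t$. With the claim, this shows $t^\beta_\xi = \overline{t^\nu_\xi}$. By (\ref{commute}) once more, $\beta_\xi = \nu_\xi$. In particular $\beta_\zeta = \beta$, so $C_\beta = \{\nu_\xi:\xi<\zeta\} = C_\nu\cap\beta$.
\end{proof}

This completes the proof of Theorem \ref{square thm}.

The only property of $Hom^*$ used in either proof is that $\kappa$ maps onto it in $V[G]$. So both theorems hold for $L(\Gamma,\R^*)$ whenever $\Gamma\subseteq P(\R^*)$ has size at most $|\kappa|$ in $V[G]$. In particular, the conjecture of \cite{LT} that PFA implies $\Theta<\kappa^+$ in the new derived model is true whenever that model has the form $L(B,\R^*)$ for a single set of reals $B$.

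\end{document}
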